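\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\dsym}{d_{\operatorname{Lip}}}
\newcommand{\PCf}{\mathbb{P}\mathcal{C}_{\mathit{f}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hh}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hb}{\widehat\beta}
\DeclareMathOperator{\Teich}{Teich}
\DeclareMathOperator{\Dil}{Dil}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Cand}{Cand}
\DeclareMathOperator{\rankF}{rankF}
\DeclareMathOperator{\adim}{asdim}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
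\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\begin{document}
\title[Flats of every dimension in geodesic currents]{Flats of every dimension and their optimal distortion in the space of geodesic currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a closed orientable surface of genus $g\geq2$. We prove that the space of projective filling geodesic currents on $S$, with the Lipschitz metric, contains a quasi-isometrically embedded copy of $\R^n$ for every $n$. This answers a question of Mart\'inez-Granado and Sapir. For $n\geq g^2$, the least distortion of such a flat is $n/g$ up to absolute constants. More generally, every metric space with polynomially bounded covering numbers embeds, and no superpolynomial bound suffices. The sharpness statements rest on a distance formula for currents and a coarsely Lipschitz projection to Teichm\"uller space. As a further application, Teichm\"uller space with the Lipschitz metric is quasi-isometric to Teichm\"uller space with the Teichm\"uller metric, and so has finite asymptotic dimension.
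\end{abstract}
\maketitle

\section{Introduction}

There are two usual ways to count the Euclidean directions of a metric space. The \emph{geometric rank} is the supremum of the $n$ for which arbitrarily large $n$-cubes embed with uniform quasi-isometry constants. The \emph{flat rank}, $\rankF$, is the supremum of the $n$ for which the whole orthant $\R^n_+$ embeds quasi-isometrically. The flat rank can be much smaller, because the cubes may escape to infinity. We study flats in the space $\PCf(S)$ of projective filling geodesic currents with the Lipschitz metric $\dsym$. Throughout, $S$ is a closed orientable surface of genus $g\geq2$, and $\xi=3g-3$. Table~\ref{table} compares our results with what was known.

\begin{table}[h]
\centering\small
\begin{tabular}{llll}
\toprule
\textbf{Invariant} & \textbf{In \cite{MGS}} & \textbf{Here} & \textbf{Reference}\\
\midrule
Flat rank of $\PCf(S)$ & $\geq 8g-9$ & $\infty$ & Thm.~\ref{A}\\
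Distortion of $\R^n$ in $\PCf(S)$, $n\geq g^2$ & & of order $n/g$ & Thm.~\ref{A}\\
Covering bounds forcing an embedding & & the polynomial ones & Thm.~\ref{B}\\
$\adim(\Teich(S),\dsym)$ & $\geq\xi$ & $\leq5\xi^2+\xi$ & Thm.~\ref{E}\\
\bottomrule
\end{tabular}
\caption{Large-scale invariants of the Lipschitz metric.}\label{table}
\end{table}

\subsection{Rank for Teichm\"uller space and the mapping class group}
The rank of the mapping class group is $\xi$, by Behrstock--Minsky \cite{BM} and Hamenst\"adt. The same holds for $\Teich(S)$ with the Teichm\"uller metric $d_T$, by Eskin--Masur--Rafi \cite{EMR}; see also \cite{Bow,Dur}. Behrstock--Hagen--Sisto \cite{BHS} proved that $\adim(\Teich(S),d_T)\leq5\xi^2+\xi$. On $\Teich(S)$, the metric $\dsym$ is the symmetrization of Thurston's metric \cite{Thu}. Choi--Rafi \cite{CR} showed that the identity is not a quasi-isometry between $\dsym$ and $d_T$. Lenzhen--Rafi--Tao \cite{LRT} showed that the curves of a short marking compute Thurston's metric up to an additive error.

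\subsection{Rank for geodesic currents}
Bonahon \cite{Bon} embedded $\Teich(S)$ in $\PCf(S)$, and Sapir \cite{SapE} extended $\dsym$ to a proper metric on $\PCf(S)$. The main theorem of Mart\'inez-Granado and Sapir \cite{MGS} is that $\PCf(S)$ has infinite geometric rank. They also show that $(\Teich(S),\dsym)$ has rank $\xi$, and they construct flats of dimension $8g-9$ in $\PCf(S)$. They prove that a simplex spanned by finitely many currents contains no flat of larger dimension. In \cite[\S1.4]{MGS} they ask whether $\rankF(\PCf(S))$ is infinite, and whether $\adim(\Teich(S),\dsym)$ is bounded in terms of $g$. We answer both questions.

\subsection{Main results}
The \emph{distortion} $D_S(X)$ of a metric space $X$ is the infimum of the $D\geq1$ for which there are $f\colon X\to\PCf(S)$ and $L,C>0$ with
\[
\tfrac{L}{D}\,d(x,y)-C\leq\dsym(f(x),f(y))\leq L\,d(x,y)+C\qquad(x,y\in X).
\]
It is finite exactly when $X$ embeds quasi-isometrically. We give $\R^n$ the Euclidean metric.

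\begin{mainthm}\label{A}
For every $n$, the space $\R^n$ embeds quasi-isometrically in $\PCf(S)$. In particular,
\[
\rankF(\PCf(S),\dsym)=\infty.
\]
Moreover, there are absolute constants $c,C>0$ such that, for all $g\geq2$ and $n\geq1$,
\[
c\,\frac ng\leq D_S(\R^n_+)\leq D_S(\R^n)\leq C\Bigl(\frac ng+\sqrt n\Bigr).
\]
\end{mainthm}

The two bounds have the same order once $n\geq g^2$. The $\ell^\infty$-cubes of \cite{MGS} embed with constants independent of the dimension, and so they contain arbitrarily large Euclidean balls of every dimension with bounded distortion. The lower bound shows that this uniformity is lost for entire flats. It also rules out isometric flats of dimension greater than $g/c$.

The construction applies to many other spaces. Let $F\colon[1,\infty)\to[1,\infty)$ be nondecreasing. A metric space $X$ has \emph{covering type} $F$ if there are $x_0\in X$ and $A>0$ such that, for all $R\geq r\geq1$, the ball $B(x_0,R)$ is covered by at most $A\,F(R/r)$ balls of radius $r$.

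\begin{mainthm}\label{B}
Every metric space of covering type $F$ embeds quasi-isometrically in $\PCf(S)$ if and only if $F$ is bounded above by a polynomial.
\end{mainthm}

\begin{maincor}\label{C}
Every doubling metric space embeds quasi-isometrically in $\PCf(S)$. This includes all finite-dimensional normed spaces and all finitely generated nilpotent groups. The wreath product $\Z\wr\Z$ does not embed quasi-isometrically.
\end{maincor}

The negative statements require control of all of $\PCf(S)$. A \emph{marking} $M$ consists of a pants decomposition $P$ and a dual curve $\beta_\alpha$ for each $\alpha\in P$. For $K\geq1$, we call $M$ \emph{$K$-short} for a filling current $\mu$ if
\begin{equation}\label{eq:short}
i(\mu,\alpha+\beta_\alpha)\,i(\alpha,\gamma)\leq K\,i(\mu,\gamma)\qquad\text{for all $\alpha\in P$ and all closed curves $\gamma$.}
\end{equation}
The set $\Cand(M)$ of \emph{candidates} consists of the curves of $M$ and of $12g-12$ sequences of curves that spiral around the cuffs of the pairs of pants; see Section~\ref{sec:markings}. The next theorem estimates the dilatation $\Dil$, and hence $\dsym$, using candidates alone. It extends \cite[Theorem~E]{LRT} from hyperbolic metrics to currents.

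\begin{mainthm}\label{D}
There is $K_0=K_0(S)$ such that every filling current has a $K_0$-short marking. If $M$ is $K$-short for $\mu$, then for every current $\nu$,
\[
\sup_{c\in\Cand(M)}\frac{i(\nu,c)}{i(\mu,c)}\leq\Dil(\mu,\nu)\leq K_0K\sup_{c\in\Cand(M)}\frac{i(\nu,c)}{i(\mu,c)}.
\]
\end{mainthm}

\begin{mainthm}\label{E}
There are a map $\pi\colon\PCf(S)\to\Teich(S)$ and $C=C(S)$ such that
\[
d_T(\pi(\mu),\pi(\nu))\leq\tfrac12\dsym(\mu,\nu)+C,
\]
and $\pi$ restricts to a quasi-isometry $(\Teich(S),\dsym)\to(\Teich(S),d_T)$. Consequently,
\[
\adim(\Teich(S),\dsym)\leq5\xi^2+\xi.
\]
\end{mainthm}

Unlike the length-minimizing projection of Hensel--Sapir \cite{HS}, the map $\pi$ moves points of $\Teich(S)$. It shrinks a short curve of length $\ell$ to length about $\ell/\log(1/\ell)$. The same change of variable appears, for a single annular factor, in \cite[\S12]{MGS}.

\subsection{Further questions}
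Theorem~\ref{B} concerns classes of spaces, and does not decide each individual space. Theorem~\ref{A} does not settle the dependence on the genus in low dimensions.

\begin{question}
Which finitely generated groups embed quasi-isometrically in $\PCf(S)$?
\end{question}

\begin{question}
What is $D_S(\R^n)$, up to absolute constants, when $n<g^2$?
\end{question}

\subsection*{Organization}
Section~\ref{sec:background} fixes notation and states the results we quote. Section~\ref{sec:flats} constructs the embeddings, and suffices for the infinitude of the flat rank. Sections~\ref{sec:short} and~\ref{sec:projection} prove Theorems~\ref{D} and~\ref{E}. Section~\ref{sec:sharp} completes the proofs of Theorems~\ref{A} and~\ref{B} and Corollary~\ref{C}.

\section{Background}\label{sec:background}

We write $A\lesssim B$ if $A\leq CB$ with $C$ depending only on $S$, and $A\asymp B$ if $A\lesssim B\lesssim A$. For currents, $\nu\lesssim\nu'$ means that $i(\nu,\eta)\lesssim i(\nu',\eta)$ for every current $\eta$.

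\subsection{Geodesic currents}
Give $S$ a hyperbolic metric. A \textbf{geodesic current} is a $\pi_1(S)$-invariant Radon measure on the space of unoriented geodesics of $\Hh^2$. Closed curves define currents, their positive multiples are dense, and the intersection number extends to a continuous symmetric bilinear form $i$ \cite{Bon}. A current $\mu$ is \textbf{filling} if $i(\mu,\eta)>0$ for all $\eta\neq0$. In that case $i(\mu,\cdot)$ is comparable to hyperbolic length. We identify $X\in\Teich(S)$ with the current satisfying $i(X,\cdot)=\ell_X$. Put
\[
\Dil(\mu,\nu)=\sup_{\eta\neq0}\frac{i(\nu,\eta)}{i(\mu,\eta)},\qquad\dsym(\mu,\nu)=\log\bigl(\Dil(\mu,\nu)\Dil(\nu,\mu)\bigr).
\]
By density, the supremum may be taken over closed curves. Thus $\dsym(\mu,\nu)$ is the oscillation of the function $\eta\mapsto\log(i(\nu,\eta)/i(\mu,\eta))$.

For a geodesic $\lambda$, let $e_\lambda\colon\Hh^2\to\{0,\frac12,1\}$ equal $\frac12$ on $\lambda$, and $0$ and $1$ on its two sides. Each current $\nu$ defines the invariant pseudometric
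\[
d_\nu(x,y)=\int|e_\lambda(x)-e_\lambda(y)|\,d\nu(\lambda).
\]
It is additive along geodesics. For $1\neq a\in\pi_1(S)$ we have $d_\nu(x,ax)\geq i(\nu,[a])$, with equality when $x$ is on the axis of $a$ \cite[\S4]{BIPP}. The \textbf{$\nu$-length} of a geodesic arc is the $d_\nu$-distance between the ends of a lift. The $\nu$-length $|G|_\nu$ of a graph $G\subset S$ with geodesic edges is the sum of the $\nu$-lengths of its edges.

\subsection{Markings and spirals}\label{sec:markings}
Let $P$ be a pants decomposition. A simple closed curve is \textbf{dual} to $\alpha\in P$ if it misses the other curves of $P$ and crosses $\alpha$ the least possible positive number of times, which is one or two. There are finitely many markings up to homeomorphism. When working with one marking, we fix a hyperbolic metric and all other auxiliary choices for its homeomorphism type. Constants depending on these choices then depend only on $S$.

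Let $Y$ be a pair of pants of $P$, and choose an ordered pair of its cuffs. Represent them by generators $a,b$ of $\pi_1(Y)$ such that $ab$ represents the third cuff. The \textbf{spirals} around the first cuff are the curves $\tau_n=[a^nb^{-1}]$, $n\geq1$. The curve $\tau_1$ is a \textbf{figure-eight}. Each pair of pants carries six sequences of spirals. Within one sequence we have \cite[\S11]{MGS}
\begin{equation}\label{eq:min}
i(\tau_n,\tau_k)=2\min\{n,k\}.
\end{equation}

\subsection{Extremal length}
With $\lambda,\lambda'$ ranging over simple closed curves, the formulas of Gardiner--Masur \cite{GM} and Kerckhoff \cite{Ker} are
\begin{equation}\label{eq:ext}
\Ext_X(\lambda')=\sup_\lambda\frac{i(\lambda,\lambda')^2}{\Ext_X(\lambda)},\qquad e^{2d_T(X,X')}=\sup_{\lambda'}\frac{\Ext_X(\lambda')}{\Ext_{X'}(\lambda')}.
\end{equation}

\subsection{Results from metric geometry}

\begin{theorem}[Kashin \cite{Kas}]\label{thm:kashin}
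There is an absolute constant $0<\kappa\leq1$ such that every $\R^n$ has two orthonormal bases, together denoted $e_1,\dots,e_{2n}$, with $\sum_l|\langle e_l,z\rangle|\geq\kappa\sqrt n\,|z|$ for all $z$.
\end{theorem}

\begin{theorem}[Matou\v sek \cite{Mat}]\label{thm:matousek}
Let $q,N\geq2$ be integers. Every $N$-point metric space has a $1$-Lipschitz map to $\ell_\infty^m$, with $m=O(qN^{1/q}\log N)$, that contracts distances by a factor of at most $2q-1$.
\end{theorem}

\begin{theorem}[Gromov \cite{Gro}; see \cite{Mem}]\label{thm:waist}
Let $k<n$. Every continuous map $S^{n-1}\to\R^k$ has a fiber whose $\eps$-neighborhood, for each $\eps>0$, has at least the volume of the $\eps$-neighborhood of an equatorial $S^{n-1-k}$.
\end{theorem}

\begin{theorem}[Bowditch \cite{Bow}, Durham {\cite[Theorem~1.1]{Dur}}]\label{thm:cone}
Compact subsets of asymptotic cones of $(\Teich(S),d_T)$ have topological dimension at most $\xi$.
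\end{theorem}

\section{Flat rank of $\PCf(S)$ is infinite}\label{sec:flats}

The cubes of \cite{MGS} are built from finitely many spirals $\tau_n$, weighted by $n^{-1/2}$ so that each spiral detects its own coefficient. We keep this weighting, but use an infinite sum of spirals. This embeds a space of Lipschitz functions, in which each coordinate of a flat can be stored at a location that moves outward with the point.

\subsection{A space of Lipschitz functions}
Put $s=2g-2$. Let $\mathcal L$ be the set of tuples $U=(T,u_1,\dots,u_s)$, where $T\geq0$ and each $u_j\colon[0,\infty)\to[0,\infty)$ is $1$-Lipschitz and vanishes at $0$ and on $[T,\infty)$. Set
\[
d_{\mathcal L}(U,U')=|T-T'|+\max_j\|u_j-u_j'\|_\infty.
\]

\begin{prop}\label{prop:L}
There are a map $\Phi\colon\mathcal L\to\PCf(S)$ and an absolute constant $C$ with
\[
\tfrac13d_{\mathcal L}(U,U')-C\leq\dsym(\Phi(U),\Phi(U'))\leq7d_{\mathcal L}(U,U').
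\]
\end{prop}

\begin{proof}
Fix a pants decomposition, and a sequence of spirals $\tau^j_n$ in the $j$th pair of pants. The hyperbolic length of $\tau^j_n$ is $O(n)$, so there is a filling current $\rho$ with $i(\rho,\tau_n^j)\leq n$ for all $j,n$. Writing $t_+=\max\{t,0\}$, define
\[
\Phi(U)=\rho+\sum_{j=1}^s\sum_{k\geq0}2^{\,2(T-k)-3(k-T)_++u_j(k)}\,\tau^j_{16^k}.
\]
For $k>T$ the coefficient is $2^{5(T-k)}$. The sum therefore has finite total length, and defines a filling current. Corresponding coefficients of $\Phi(U)$ and $\Phi(U')$ differ by a factor of at most $2^{5d_{\mathcal L}(U,U')}$. Since $10\log2<7$, the upper bound follows.

Let $0\leq l\leq T$ be an integer, and put $E=2^{2T+2l+u_j(l)}$. By \eqref{eq:min}, the $(j,k)$ term contributes at most
\[
2E\cdot2^{-2|k-l|+u_j(k)-u_j(l)}\leq2E\cdot2^{-|k-l|}
\]
to $i(\Phi(U),\tau^j_{16^l})$, and it contributes exactly $2E$ when $k=l$. The other pairs of pants contribute nothing, and $\rho$ contributes at most $16^l\leq E$. Hence $2E\leq i(\Phi(U),\tau^j_{16^l})\leq7E$. For $l\leq\min\{T,T'\}$ we get, with an absolute error,
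\[
Q_{j,l}:=\log\frac{i(\Phi(U),\tau^j_{16^l})}{i(\Phi(U'),\tau^j_{16^l})}=\bigl(2(T-T')+u_j(l)-u_j'(l)\bigr)\log2+O(1).
\]
For a pants curve the corresponding logarithm is $0$. So $\dsym(\Phi(U),\Phi(U'))$ is at least each of
\[
|Q_{j,0}|=2|T-T'|\log2+O(1),\qquad|Q_{j,l}-Q_{j,0}|=|u_j(l)-u_j'(l)|\log2+O(1).
\]
Finally, $|u_j-u_j'|\leq2+\max_l|u_j(l)-u_j'(l)|$ on $[0,\min\{T,T'\}]$, and $|u_j-u_j'|\leq|T-T'|$ elsewhere. Since $3/(2\log2)<3$, the lower bound follows.
\end{proof}

\subsection{An embedding criterion}
Let $X$ be a metric space with a base point $x_0$, and write $|x|=d(x,x_0)$. The gluing over dyadic annuli in the next proof is a standard device; compare \cite{BL}.

\begin{lem}\label{lem:criterion}
Let $0<\theta\leq\frac18$, $0<c\leq2$ and $r_0>0$. Let $m_0,m_1,\dots$ be positive integers with
\[
W:=\theta\sum_{k\geq0}2^{-k}\lceil m_k/s\rceil<\infty.
\]
Suppose that for all integers $p$ and $k\geq0$ with $r=2^{p-k}\geq r_0$ there are $m_k$ functions $\phi\colon X\to\R$, each $(\theta r)^{-1}$-Lipschitz, with the following property: if $|x|,|y|\leq2^p$ and $r\leq d(x,y)\leq2r$, then one of them satisfies $c\leq|\phi(x)-\phi(y)|\leq2$. Then $D_S(X)\leq C(1+W)/(c\theta)$ for an absolute constant $C$.
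\end{lem}

\begin{proof}
Replace each $\phi$ by the two functions $\frac{\theta r}2(1+\cos\phi)$ and $\frac{\theta r}2(1+\sin\phi)$. This gives $1$-Lipschitz functions $F_{p,k,l}\colon X\to[0,\theta r]$, $1\leq l\leq2m_k$. For $x,y$ as in the statement, one of them differs at $x$ and $y$ by at least $c\theta r/4$. Put $F_{p,k,l}=0$ if $r<r_0$.

Let $\chi_p(x)$ be the distance from $|x|$ to $\R\setminus(2^{p-3},2^{p+1})$. For each residue $e$ modulo $4$, define
\[
f_{k,l,e}=\sup_{p\equiv e}\min\{F_{p,k,l},\chi_p\}.
\]
At each point at most one term is nonzero. The function $f_{k,l,e}$ is $1$-Lipschitz and satisfies $0\leq f_{k,l,e}(x)\leq8\theta2^{-k}|x|$. For $p\equiv e$, it equals $F_{p,k,l}$ where $2^{p-2}\leq|x|\leq2^p$. We claim that
\begin{equation}\label{eq:separate}
\max\Bigl\{\bigl||x|-|y|\bigr|,\ \sup_{k,l,e}|f_{k,l,e}(x)-f_{k,l,e}(y)|\Bigr\}\geq\frac{c\theta}8d(x,y)\qquad\text{if }d(x,y)\geq2r_0.
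\end{equation}
Assume $|y|\leq|x|$. If $|y|\leq|x|/2$, then $d(x,y)\leq3(|x|-|y|)$. Otherwise choose $p$ with $2^{p-1}<|x|\leq2^p$, and $k\geq0$ with $2^{p-k}\leq d(x,y)\leq2^{p-k+1}$. Then $|y|>2^{p-2}$, and the functions $F_{p,k,l}$ give \eqref{eq:separate}.

Divide the functions $f_{k,l,e}$ into $s$ families, each containing at most $8\lceil m_k/s\rceil$ functions with a given $k$. List one family as $f_1,f_2,\dots$. Then $f_l(x)\leq w_l|x|$ for some numbers $w_l$ with $\sum w_l\leq64W$. Put $t_l=2(w_1+\dots+w_{l-1})+w_l$ and
\[
u^x(t)=\sup_l\Bigl(f_l(x)-\bigl|t-t_l|x|\bigr|\Bigr)_+.
\]
The terms are positive on disjoint open subintervals of $[0,128W|x|]$, and $u^x(t_l|x|)=f_l(x)$. So $T=(1+128W)|x|$ and the $s$ functions $u^x$ form a point $U(x)\in\mathcal L$. We have
\begin{align*}
\|u^x-u^y\|_\infty&\leq(1+128W)\,d(x,y),\\
|f_l(x)-f_l(y)|&\leq\|u^x-u^y\|_\infty+128W\bigl||x|-|y|\bigr|.
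\end{align*}
Thus $d_{\mathcal L}(U(x),U(y))$ is at most $2(1+128W)d(x,y)$, and at least the left side of \eqref{eq:separate}. Now apply Proposition~\ref{prop:L}.
\end{proof}

\subsection{Proof of the upper bound in Theorem~\ref{A}}
Take $e_1,\dots,e_{2n}$ from Theorem~\ref{thm:kashin}. For a unit vector $z$, the numbers $t_l=\sqrt n\,|\langle e_l,z\rangle|$ satisfy $\sum t_l^2=2n$ and $\sum t_l\geq\kappa n$. Those below $\kappa/8$ sum to at most $\kappa n/4$, and those above $4/\kappa$ sum to at most $\kappa n/2$. Hence some $t_l$ lies in $[\kappa/8,4/\kappa]$.

It follows that the functions $\phi_l(x)=\kappa\sqrt n\,\langle e_l,x\rangle/(4r)$ satisfy Lemma~\ref{lem:criterion} with
\[
m_k=2n,\qquad c=\frac{\kappa^2}{32},\qquad\theta=\frac1{8(n/g+\sqrt n)}.
\]
Since $s\geq g$, we have $W\leq2\theta(2n/g+1)\leq1$. Therefore $D_S(\R^n)\leq C(n/g+\sqrt n)$.\qed

\subsection{Proof of sufficiency in Theorem~\ref{B}}
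Let $X$ have covering type $t^d$, with $d\geq1$, and fix an integer $q>2d$. Suppose $r=2^{p-k}\geq r_0:=32q$. Cover $B(x_0,2^p)$ by at most $A(32q\,2^k)^d$ balls of radius $r/(32q)$. Apply Theorem~\ref{thm:matousek} to their centers, and extend each coordinate to a $1$-Lipschitz function $f\colon X\to\R$. This gives $m_k=O(2^{k/2})$ functions, with a constant depending only on $A$, $d$ and $q$.

If $|x|,|y|\leq2^p$ and $r\leq d(x,y)\leq2r$, then one of these functions satisfies
\[
2r\geq|f(x)-f(y)|\geq\frac1{2q}\Bigl(r-\frac r{16q}\Bigr)-\frac r{16q}\geq\frac r{4q}.
\]
So Lemma~\ref{lem:criterion} applies to the functions $f/r$, with $\theta=\frac18$ and $c=\frac1{4q}$.\qed

\section{Short markings and the distance formula}\label{sec:short}

\subsection{Idea of proof of Theorem~\ref{D}}
Choose pants curves greedily for $\mu$, and draw a figure-eight in each pair of pants. We show that crossing any of these curves costs, on average, a definite fraction of its $\mu$-length. The figure-eights cut $S$ into annuli. They therefore cut any closed curve into arcs, each of which crosses an annulus or returns to the side where it started. Closing up these arcs along the figure-eights produces candidates, and the cost of the crossings pays for the added length.

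\subsection{The cost of a crossing}
Let $A$ be a simple geodesic multicurve, possibly empty, and let $Y$ be a component of $S\setminus A$. The closure $\widetilde Y$ of a component of its preimage is a convex set, bounded by \textbf{boundary lines}, with stabilizer $\pi_1(Y)$. A subgroup of $\pi_1(Y)$ is \textbf{peripheral} if it is trivial or preserves a boundary line.

If $Y$ is a pair of pants, a \textbf{$\nu$-basic curve} of $Y$ is any figure-eight in $Y$. Otherwise, it is a curve minimizing $i(\nu,\cdot)$ among the essential non-peripheral simple closed curves of $Y$.

\begin{lem}\label{lem:graph}
Let $\delta$ be a $\nu$-basic curve of $Y$. Let $G\subset Y$ be a finite connected graph with geodesic edges, such that the image of $\pi_1(G)$ is not peripheral. Then $i(\nu,\delta)\lesssim|G|_\nu$.
\end{lem}

\begin{proof}
If $Y=S$, then $G$ contains an essential embedded cycle, and we are done. Assume $Y\neq S$. Each boundary curve of a regular neighborhood of $G$ is homotopic to a loop that runs over each edge at most twice. If one of them is essential and non-peripheral, then $i(\nu,\delta)\leq2|G|_\nu$.

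Otherwise each of them cuts off a disk or a peripheral annulus, which by hypothesis does not contain $G$. So $Y\setminus G$ consists of disks and peripheral annuli. As long as a disk remains, delete an edge separating a disk from a different component. Then remove leaves and ignore vertices of valence two. We obtain a spine of $Y$ with all valences at least three. There are finitely many of these up to homeomorphism of $Y$. Hence some essential non-peripheral simple curve, or every figure-eight if $Y$ is a pair of pants, is homotopic to a loop running over each edge of the spine a bounded number of times.
\end{proof}

The pigeonhole step in the next proof follows Rafi \cite[Lemma~5]{Raf} and Sapir \cite[Lemma~3.3]{SapL}, who treat curves contained in $Y$. We need to allow curves that leave $Y$, and to allow $Y$ to be a pair of pants.

\begin{lem}\label{lem:crossing}
Let $\mu$ be filling, and let $\delta$ be a $\mu$-basic curve of $Y$. Then
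\[
i(\mu,\delta)\,\delta\lesssim\mu':=\mu+\sum_{\alpha\in A}i(\mu,\alpha)\,\alpha.
\]
\end{lem}

\begin{proof}
Put $m=i(\mu,\delta)$. By density, it suffices to test the inequality on a closed geodesic $\gamma$ that crosses $\delta$ and is not a power of $\delta$. Let $x_j$, $j\in\Z$, be the successive crossings of an axis of $\gamma$ with lifts of $\delta$. A point lying on two lifts is listed twice. We will find $\eps>0$ and an even integer $N$, depending only on $S$, such that
\begin{equation}\label{eq:window}
d_{\mu'}(x_{j-N},x_{j+N})\geq\eps m\qquad\text{for all }j.
\end{equation}
Summing over a period then gives $2N\,i(\mu',\gamma)\geq\eps m\,i(\delta,\gamma)$, as required.

Suppose \eqref{eq:window} fails for $j=0$, and take $\widetilde Y$ to contain $x_0$. We construct a nontrivial $a_+\in\pi_1(Y)$ with $d_\mu(x_0,a_+x_0)\leq3\eps m$.

\smallskip\noindent\textbf{Case 1.} The segment $[x_0,x_N]$ leaves $\widetilde Y$. It does so at a point $z_+$ of a boundary line, which covers some $\alpha\in A$. The definition of $\mu'$ gives $i(\mu,\alpha)<\eps m$. Let $a_+$ generate the stabilizer of this line. Then $d_\mu(x_0,a_+x_0)\leq2d_\mu(x_0,z_+)+i(\mu,\alpha)\leq3\eps m$.

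\smallskip\noindent\textbf{Case 2.} The segment $[x_0,x_N]$ stays in $\widetilde Y$. Partition a period of $\delta$ into at most $1+1/\eps$ intervals of $d_\mu$-diameter at most $\eps m$. If $N\geq4(1+1/\eps)$, then three of the crossings $x_{N/2},\dots,x_N$ project to the same interval. Two of these, $x_j$ and $x_k$, are distinct points. So there is $a_+\in\pi_1(Y)$ such that $x_k$ and $a_+x_j$ lie on one lift of that interval. The axis of $\gamma$ meets each lift of $\delta$ at most once, so $a_+\neq1$. Passing through $x_k$ and $a_+x_j$ gives $d_\mu(x_0,a_+x_0)\leq3\eps m$.

\smallskip
Construct $a_-$ from $[x_{-N},x_0]$ in the same way. The segments $[x_0,a_\pm x_0]$ project to a connected graph of $\mu$-length at most $6\eps m$. Fix $\eps$ so small that, by Lemma~\ref{lem:graph}, $\langle a_-,a_+\rangle$ must be peripheral. If $Y=S$, this is already a contradiction. Otherwise $a_-$ and $a_+$ preserve the same boundary line $B$. In Case~1 we have $z_+\in B$.

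We claim that in Case~2 some point $z_+\in[x_{N/2},x_N]$ satisfies $d_\delta(z_+,B)\lesssim1$. The pair $(Y,\delta)$ has finitely many possible topological types. So there is a geodesic arc $J$ from $B$ to another boundary line that crosses boundedly many lifts of $\delta$. Consider the path $[x_j,x_k]\cup[x_k,a_+x_j]$. The union of its $\langle a_+\rangle$-translates is a connected subset of $\widetilde Y$ accumulating at both ends of $B$, so it meets $J$. Thus the path meets a translate of $J$ that starts on $B$. Its second segment has $\delta$-length at most $i(\delta,\delta)\leq2$, and the claim follows.

Define $z_-$ in the same way. No lift of $\delta$ meets $B$, so $d_\delta$ vanishes on $B$, and $d_\delta(z_-,z_+)\lesssim1$. If Case~2 occurs on either side, then $d_\delta(z_-,z_+)\geq N/2-O(1)$, which is impossible for large $N$. If Case~1 occurs on both sides, then the axis of $\gamma$ crosses $B$ twice, which is also impossible.
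\end{proof}

\subsection{Cutting along figure-eights}
Fix a marking $M$, and a geodesic figure-eight $\delta_Y$ in each of its pairs of pants $Y$. For $\alpha\in P$ with adjacent pairs of pants $Y,Y'$, possibly equal, put
\[
\hb_\alpha=\beta_\alpha+\delta_Y+\delta_{Y'}.
\]
Each cuff $\alpha$ of $Y$ is homotopic to a loop running at most once over each edge of $\delta_Y$. A simple closed geodesic crosses $Y$ in simple arcs, which fall into six isotopy classes. Hence, for every current $\nu$ and every simple closed curve $\gamma$,
\begin{equation}\label{eq:eight}
i(\nu,\alpha)\leq i(\nu,\delta_Y),\qquad i(\gamma,\delta_Y)\lesssim\sum_{\alpha\subset\partial Y}i(\gamma,\alpha).
\end{equation}

The complement of $\bigcup\delta_Y$ is a union of open annuli $A_\alpha$, one around each $\alpha\in P$. Fix a component of the preimage of $A_\alpha$. It is convex and is preserved by an element $a$ representing $\alpha$. It is bounded by two $a$-invariant edge paths, one on each side of the axis of $a$. A \textbf{chord} is a geodesic segment in this region that meets the boundary exactly in its endpoints. It is \textbf{returning} if both endpoints lie on the same path, and \textbf{crossing} otherwise. Fix a crossing chord $[y,y']$ on a lift of $\beta_\alpha$. It meets the axis of $a$, so for $t\in\Z$ and $z,z'\in\{y,y'\}$ we have
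\begin{equation}\label{eq:twist}
\bigl|d_\nu(z,a^tz')-|t|\,i(\nu,\alpha)\bigr|\leq2i(\nu,\beta_\alpha).
\end{equation}
Call two points of the preimage of $\delta_Y$ \textbf{near} if a path in that preimage joins them through boundedly many edges. Their $d_\nu$-distance is then $\lesssim i(\nu,\delta_Y)$ for every $\nu$.

\begin{lem}\label{lem:spiral}
Let $\tau_n=[a^nb^{-1}]$ be spirals in $Y$ around $\alpha$, and let $y$ be the end of the fixed chord on the corresponding side. For every current $\nu$ and all $1\leq k\leq n$,
\begin{gather}
i(\nu,\tau_n)\asymp d_\nu(y,a^ny)+i(\nu,\delta_Y),\label{eq:sp1}\\
i(\nu,\tau_k)\lesssim i(\nu,\tau_n)\lesssim\tfrac nk\,i(\nu,\tau_k),\label{eq:sp2}\\
n\alpha+\delta_Y\lesssim\tau_n\lesssim n\alpha+\hb_\alpha.\label{eq:sp3}
\end{gather}
\end{lem}

\begin{proof}
Let $\mathcal T$ be the preimage of $\delta_Y$ in $\widetilde Y$. The axis of each $a^nb^{-1}$ meets $\mathcal T$. These axes converge to a geodesic asymptotic to two distinct boundary lines, namely the axes of $bab^{-1}$ and $a$. The limit crosses $\mathcal T$ transversely. So for every $n$, the axis of $a^nb^{-1}$ contains a point $x_n$ near $y$. Then $a^nb^{-1}x_n$ is near $a^ny$, and hence
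\[
|i(\nu,\tau_n)-d_\nu(y,a^ny)|\lesssim i(\nu,\delta_Y).
\]
Lemma~\ref{lem:graph}, applied to the image of $\tau_n$, gives $i(\nu,\delta_Y)\lesssim i(\nu,\tau_n)$. This proves \eqref{eq:sp1}. Together with \eqref{eq:twist} and $d_\nu(y,a^ny)\geq n\,i(\nu,\alpha)$, it also proves \eqref{eq:sp3}.

Put $\psi(n)=d_\nu(y,a^ny)$. The points $y,a^ky,a^ny,a^{n+k}y$ lie in this order on a hypercycle, so the segments $[y,a^ny]$ and $[a^ky,a^{n+k}y]$ meet. The triangle inequality at a common point gives $2\psi(k)\leq2\psi(n)$. Since $\psi$ is also subadditive, $\psi(k)\leq\psi(n)\leq\lceil n/k\rceil\psi(k)$. Now \eqref{eq:sp2} follows from \eqref{eq:sp1}.
\end{proof}

Part (2) of the next lemma is a version for currents of \cite[Proposition~3.2]{LRT}.

\begin{lem}\label{lem:cut}
Let $\gamma$ be a closed curve.
\begin{enumerate}
\item There is a finite sum $\gamma^*$ of candidates of $M$ with
\[
\gamma\lesssim\gamma^*\lesssim\gamma+\sum_Yi(\gamma,\delta_Y)\,\delta_Y+\sum_{\alpha\in P}i(\gamma,\alpha)\,\hb_\alpha.
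\]
\item Suppose $\gamma$ is simple, and let $P(\gamma)$ be the set of $\alpha\in P$ that cross or equal $\gamma$. Then
\[
\gamma\lesssim\sum_{\alpha\in P(\gamma)}\bigl(i(\gamma,\alpha)\,\hb_\alpha+i(\gamma,\beta_\alpha)\,\alpha\bigr).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Both parts are clear if $\gamma$ is a power of a pants curve or of some $\delta_Y$. Otherwise the figure-eights cut $\gamma$ into arcs, which lift to chords. Their $\nu$-lengths sum to $i(\nu,\gamma)$. At most $2i(\gamma,\delta_Y)$ of their ends lie on $\delta_Y$, and exactly $i(\gamma,\alpha)$ of them cross $A_\alpha$.

After translating by a power of $a$, a returning chord $[x,x']$ on the side of $y$ has its ends near $y$ and $a^ny$, for some $n\geq1$. Assign to it a spiral $\tau_n$ on that side. By \eqref{eq:sp1},
\[
d_\nu(x,x')\lesssim i(\nu,\tau_n)\lesssim d_\nu(x,x')+i(\nu,\delta_Y).
\]
Similarly, a crossing chord $[x,x']$ has its ends near $y$ and $a^ty'$, for some $t\in\Z$. Assign to it $|t|\alpha+\hb_\alpha$. By \eqref{eq:twist},
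\begin{equation}\label{eq:chord}
\bigl|d_\nu(x,x')-|t|\,i(\nu,\alpha)\bigr|\lesssim i(\nu,\hb_\alpha).
\end{equation}
The assigned curves do not depend on $\nu$. Their sum $\gamma^*$ satisfies (1).

Now let $\gamma$ be simple. A returning chord with $n$ large crosses its own $a$-translate, so $n$ is bounded and $\tau_n\lesssim\delta_Y$. By \eqref{eq:eight}, the spirals assigned in $Y$ have sum $\lesssim\sum_{\alpha\subset\partial Y}i(\gamma,\alpha)\hb_\alpha$. Next, take $\nu=\beta_\alpha$ in \eqref{eq:chord}, and sum over the chords crossing $A_\alpha$. This gives $\sum|t|\lesssim i(\gamma,\beta_\alpha)+i(\gamma,\alpha)$. Since $\alpha\lesssim\hb_\alpha$, part (2) follows from $\gamma\lesssim\gamma^*$.
\end{proof}

\subsection{Proof of Theorem~\ref{D}}
Let $\mu$ be filling. Starting from $A=\varnothing$, repeatedly add to $A$ a $\mu$-basic curve of a component of $S\setminus A$ that is not a pair of pants. After $\xi$ steps we have a pants decomposition $P$. Lemma~\ref{lem:crossing} and induction give $i(\mu,\alpha)\alpha\lesssim\mu$ for $\alpha\in P$. One more application gives $i(\mu,\delta_Y)\delta_Y\lesssim\mu$ for each pair of pants $Y$.

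Let $\beta_\alpha$ be a dual curve of least $\mu$-length. To estimate it, use the chords of any auxiliary marking with pants decomposition $P$. The auxiliary dual curve is homotopic to a concatenation of boundedly many arcs of $\delta_Y\cup\delta_{Y'}$ and copies of the fixed crossing chord. After its ends are moved to near points, any crossing chord $[x,x']$ is homotopic to the image of the fixed one under a power of the Dehn twist supported in $A_\alpha$. This twist fixes the figure-eights and takes dual curves to dual curves. Therefore
\[
i(\mu,\beta_\alpha)\lesssim d_\mu(x,x')+i(\mu,\delta_Y)+i(\mu,\delta_{Y'}).
\]
Sum over the chords of a closed curve $\gamma$ that cross $A_\alpha$, and use \eqref{eq:eight}:
\[
i(\mu,\beta_\alpha)\,i(\alpha,\gamma)\lesssim i(\mu,\gamma)+i(\mu,\delta_Y)\,i(\delta_Y,\gamma)+i(\mu,\delta_{Y'})\,i(\delta_{Y'},\gamma)\lesssim i(\mu,\gamma).
\]
So this marking is $K_0$-short, for some $K_0=K_0(S)$.

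Now let $M$ be any $K$-short marking for $\mu$. By \eqref{eq:short}, Lemma~\ref{lem:crossing} and \eqref{eq:eight},
\begin{equation}\label{eq:toll}
i(\mu,\delta_Y)\,\delta_Y\lesssim K\mu,\qquad i(\mu,\hb_\alpha)\,\alpha\lesssim K\mu.
\end{equation}
Lemma~\ref{lem:cut}(1) then gives $i(\mu,\gamma^*)\lesssim K\,i(\mu,\gamma)$ for every closed curve $\gamma$. If $Q$ is the supremum over candidates in the theorem, we conclude that
\[
i(\nu,\gamma)\lesssim i(\nu,\gamma^*)\leq Q\,i(\mu,\gamma^*)\lesssim KQ\,i(\mu,\gamma).
\]
After enlarging $K_0$, this is the upper bound. The lower bound is immediate.\qed

\section{A projection to Teichm\"uller space}\label{sec:projection}

\subsection{Conformal models}
Let $M$ be $K_0$-short for $\mu$. For $\alpha\in P$, define
\[
\ell_\alpha=i(\mu,\alpha),\qquad w_\alpha=i(\mu,\hb_\alpha),\qquad h_\alpha=w_\alpha/\ell_\alpha.
\]
These play the roles of the circumference, width and modulus of a cylinder around $\alpha$. Call two pants curves \textbf{adjacent} if they bound a common pair of pants. By \eqref{eq:eight},
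\begin{equation}\label{eq:adjacent}
\ell_{\alpha'}\leq w_\alpha\qquad\text{if $\alpha$ and $\alpha'$ are adjacent or equal.}
\end{equation}
In particular, $h_\alpha\geq1$.

\begin{lem}\label{lem:dual}
For $\alpha\in P$ we have $w_\alpha\alpha+\ell_\alpha\hb_\alpha\lesssim\mu$.
\end{lem}

\begin{proof}
By \eqref{eq:toll} and \eqref{eq:eight}, only $\ell_\alpha\beta_\alpha\lesssim\mu$ remains to be shown. By Theorem~\ref{D}, it suffices to test this on the candidates that cross $\beta_\alpha$. For $\alpha$ itself it is clear. If $\beta_{\alpha'}$ crosses $\beta_\alpha$, it does so boundedly often, and $\alpha'$ is adjacent to $\alpha$. Then $i(\mu,\beta_{\alpha'})\gtrsim w_{\alpha'}\geq\ell_\alpha$ by \eqref{eq:toll}. Finally, let $\tau_n$ spiral around $\alpha'$ in a pair of pants bounded by $\alpha$. By \eqref{eq:sp3},
\[
i(\beta_\alpha,\tau_n)\lesssim n\,i(\beta_\alpha,\alpha')+1,\qquad i(\mu,\tau_n)\gtrsim n\ell_{\alpha'}+\ell_\alpha.
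\]
This suffices, since $i(\beta_\alpha,\alpha')=0$ unless $\alpha'=\alpha$.
\end{proof}

A \textbf{conformal model} of $\mu$ is a pair $(M,X)$, where $M$ is $K_0$-short for $\mu$ and $X\in\Teich(S)$ satisfies
\begin{equation}\label{eq:model}
\Ext_X(\alpha)\leq K_1/h_\alpha,\qquad\Ext_X(\beta_\alpha)\leq K_1h_\alpha\qquad(\alpha\in P).
\end{equation}
Here $K_0$ and then $K_1$ are fixed, sufficiently large in terms of $S$.

Models exist. Cut the fixed hyperbolic surface of $M$ along each $\alpha$, and insert a flat cylinder of modulus $h_\alpha$. Then $\Ext(\alpha)\leq1/h_\alpha$. A fixed collar of $\beta_\alpha$, continued straight through the cylinder, is an annulus of definite width and of area $\lesssim h_\alpha$. Hence $\Ext(\beta_\alpha)\lesssim h_\alpha$.

Choose a model $(M(\mu),\pi(\mu))$ for each point of $\PCf(S)$. This defines $\pi$. To any model we associate the current
\[
\sigma=\sum_{c\in M}q_c\,c,\qquad\text{where }q_\alpha=h_\alpha^{1/2}\text{ and }q_{\beta_\alpha}=h_\alpha^{-1/2}.
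\]
Primes will denote the corresponding data for a second model.

\begin{prop}\label{prop:lip}
If $(M,X)$ and $(M',X')$ are conformal models of $\mu$ and $\mu'$, then
\[
e^{d_T(X,X')}\asymp i(\sigma,\sigma')\lesssim e^{\dsym(\mu,\mu')/2}.
\]
\end{prop}

\begin{proof}
Let $c\in M$ and $c'\in M'$. By \eqref{eq:model}, $q_c^2\Ext_X(c)\lesssim1$, and likewise for $c'$ on $X'$. So \eqref{eq:ext} gives $q_cq'_{c'}\,i(c,c')\lesssim e^{d_T(X,X')}$. Hence $i(\sigma,\sigma')\lesssim e^{d_T(X,X')}$.

Conversely, let $\lambda,\lambda'$ be simple closed curves. We have $i(\lambda,c)\lesssim\Ext_X(\lambda)^{1/2}/q_c$ for $c\in M$, so Lemma~\ref{lem:cut}(2) gives
\[
\lambda\lesssim\Ext_X(\lambda)^{1/2}\sum_{\alpha\in P}\bigl(h_\alpha^{-1/2}\hb_\alpha+h_\alpha^{1/2}\alpha\bigr).
\]
By \eqref{eq:eight} and $h_\alpha\geq1$, we have $i(\delta_Y,\lambda')\lesssim i(\sigma,\lambda')$. Thus $i(\lambda,\lambda')\lesssim\Ext_X(\lambda)^{1/2}\,i(\sigma,\lambda')$. Apply the same inequality for the second model to $\lambda'$ and each curve of $\sigma$. We obtain
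\[
i(\lambda,\lambda')\lesssim\Ext_X(\lambda)^{1/2}\Ext_{X'}(\lambda')^{1/2}\,i(\sigma,\sigma').
\]
By \eqref{eq:ext}, $e^{d_T(X,X')}\lesssim i(\sigma,\sigma')$.

Finally, Lemma~\ref{lem:dual} gives $q_c^2\,i(\mu,c)\,c\lesssim\mu$ for $c\in M$, and similarly for $c'\in M'$. Pair the first inequality with $c'$, pair the second with $c$, and multiply:
\[
\bigl(q_cq'_{c'}\,i(c,c')\bigr)^2\lesssim\frac{i(\mu,c')}{i(\mu,c)}\cdot\frac{i(\mu',c)}{i(\mu',c')}\leq e^{\dsym(\mu,\mu')}.\qedhere
\]
\end{proof}

\subsection{Currents with nearby projections}
In the rest of this section, put $K=e^{d_T(\pi(\mu),\pi(\mu'))}$. We write $A\lessapprox B$ if $A\leq CK^CB$ for some $C=C(S)$. Let $M=M(\mu)$ and $M'=M(\mu')$. Proposition~\ref{prop:lip} gives
\begin{equation}\label{eq:pairs}
q_cq'_{c'}\,i(c,c')\lesssim K\qquad(c\in M,\ c'\in M').
\end{equation}
Each curve of $P\setminus P'$ crosses a curve of $P'$, and conversely. A common curve $\alpha$ crosses both $\beta_\alpha$ and $\beta'_\alpha$. So \eqref{eq:pairs} yields
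\begin{equation}\label{eq:moduli}
h_\alpha\lessapprox1\text{ on }P\setminus P',\qquad h'_\alpha\lessapprox1\text{ on }P'\setminus P,\qquad h_\alpha\lessapprox h'_\alpha\lessapprox h_\alpha\text{ on }P\cap P'.
\end{equation}

\begin{prop}\label{prop:transfer}
The marking $M(\mu')$ is $CK^C$-short for $\mu$, for some $C=C(S)$.
\end{prop}

\begin{proof}
We must show that $i(\mu,\alpha'+\beta'_{\alpha'})\Dil(\mu,\alpha')\lessapprox1$ for each $\alpha'\in P'$. Put $A=P\cap P'$. We first claim that
\begin{equation}\label{eq:few}
i(c,c')\lessapprox1\qquad\text{if }c\in\{\alpha,\beta_\alpha\},\ \alpha\in P\setminus A,\ c'\in M'.
\end{equation}
If $c'$ is a curve of $P'\setminus A$ or its dual, this follows from \eqref{eq:pairs} and \eqref{eq:moduli}. If $c'\in A$, then $i(c,c')=0$. If $c'$ is dual to a curve of $A$, apply Lemma~\ref{lem:cut}(2) to $c$ and the marking $M'$. Since $P'(c)\subset P'\setminus A$, and $c'$ misses these curves, we get $i(c,c')\lesssim\sum_{\alpha'\in P'\setminus A}i(c,\alpha')\lessapprox1$. This proves the claim.

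Let $Z$ be a component of $S\setminus A$ that is not a pair of pants, and let $P_Z$ be the set of curves of $P$ in its interior. Adjacency connects $P_Z$. By \eqref{eq:adjacent} and \eqref{eq:moduli}, there is therefore $\lambda_Z>0$ with
\[
\lambda_Z\lessapprox\ell_\alpha\leq w_\alpha\lessapprox\lambda_Z\quad(\alpha\in P_Z),\qquad\lambda_Z\lessapprox w_\alpha\quad(\alpha\subset\partial Z).
\]
The last inequality holds because each boundary curve of $Z$ is adjacent to a curve of $P_Z$.

Suppose $\alpha'\notin A$. Then $\alpha'$ and $\beta'_{\alpha'}$ lie in such a component $Z$. By Lemma~\ref{lem:cut}(2) and \eqref{eq:few}, we have $\alpha'+\beta'_{\alpha'}\lessapprox\sum_{\alpha\in P_Z}\hb_\alpha$. Hence $i(\mu,\alpha'+\beta'_{\alpha'})\lessapprox\lambda_Z$. Lemma~\ref{lem:dual} gives $\Dil(\mu,\alpha')\lessapprox1/\lambda_Z$, as needed.

Suppose $\alpha'=\alpha\in A$. Then $P(\beta'_\alpha)$ consists of $\alpha$ and of curves in the components $Z$ bounded by $\alpha$. By \eqref{eq:pairs} and \eqref{eq:moduli}, $i(\beta_\alpha,\beta'_\alpha)\lessapprox h_\alpha$. So Lemma~\ref{lem:cut}(2) and \eqref{eq:few} give
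\[
i(\mu,\alpha+\beta'_\alpha)\lessapprox w_\alpha+h_\alpha\ell_\alpha+\sum_{Z:\,\alpha\subset\partial Z}\lambda_Z\lessapprox w_\alpha.
\]
Lemma~\ref{lem:dual} gives $\Dil(\mu,\alpha)\lesssim1/w_\alpha$, which completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{E}}
The first inequality is Proposition~\ref{prop:lip}.

Call $M$ a \textbf{Bers marking} of $X\in\Teich(S)$ if its pants curves have length at most the Bers constant and the Fenchel--Nielsen twists relative to $M$ are at most one full turn. Every $X$ has one. For such a marking, the standard collar estimates are
\begin{equation}\label{eq:collar}
\ell_X(\beta_\alpha)\asymp\log\Bigl(2+\frac1{\ell_X(\alpha)}\Bigr),\qquad\Ext_X(\alpha)\asymp\ell_X(\alpha),\qquad\Ext_X(\beta_\alpha)\asymp\frac1{\ell_X(\alpha)};
\end{equation}
see \cite[\S4]{Min} and \cite[\S3]{LRT}. By the collar lemma, $M$ is $K_0$-short for $X$ if $K_0$ was chosen large enough. We may therefore take $M(X)$ to be a Bers marking. By \eqref{eq:toll} and \eqref{eq:collar},
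\begin{equation}\label{eq:hyp}
w_\alpha\asymp\ell_X(\beta_\alpha)\asymp\log(2+h_\alpha),\qquad\ell_\alpha\asymp h_\alpha^{-1}\log(2+h_\alpha).
\end{equation}

Take $\mu=X$ and $\mu'=X'$ in $\Teich(S)$. We claim that
\begin{equation}\label{eq:ratios}
\ell_{X'}(\hb_\alpha)\lessapprox w_\alpha\quad\text{and}\quad\ell_{X'}(\alpha)\lessapprox\ell_\alpha\qquad(\alpha\in P).
\end{equation}
By Proposition~\ref{prop:transfer}, $M$ is $CK^C$-short for $X'$. So \eqref{eq:toll} gives $\ell_{X'}(\hb_\alpha)\lessapprox\ell_{X'}(\gamma)$ for every curve $\gamma$ crossing $\alpha$. If $\alpha\notin P'$, take $\gamma\in P'$. Then $\ell_{X'}(\alpha)\leq\ell_{X'}(\hb_\alpha)\lessapprox1$, while $1\lessapprox\ell_\alpha\leq w_\alpha$ by \eqref{eq:moduli} and \eqref{eq:hyp}. If $\alpha\in P'$, take $\gamma=\beta'_\alpha$. Then $\ell_{X'}(\hb_\alpha)\lessapprox w'_\alpha$, and the same two formulas give $w'_\alpha\lessapprox w_\alpha$ and $\ell'_\alpha\lessapprox\ell_\alpha$. This proves \eqref{eq:ratios}.

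For a simple curve $\gamma$, Lemma~\ref{lem:cut}(2), \eqref{eq:ratios} and Lemma~\ref{lem:dual} now give
\[
\ell_{X'}(\gamma)\lessapprox\sum_{\alpha\in P}\bigl(i(\gamma,\alpha)w_\alpha+i(\gamma,\beta_\alpha)\ell_\alpha\bigr)\lesssim\ell_X(\gamma).
\]
Simple curves compute $\Dil(X,X')$ \cite{Thu}, so $\Dil(X,X')\lessapprox1$. By symmetry,
\[
\dsym(X,X')\lesssim d_T(\pi(X),\pi(X'))+1.
\]

It remains to see that $\pi(\Teich(S))$ is coarsely dense. Let $Z\in\Teich(S)$ have Bers marking $M$. Choose $X$ with Bers marking $M$ whose pants lengths satisfy
\[
\frac{\log(2+1/\ell_X(\alpha))}{\ell_X(\alpha)}\asymp\frac1{\ell_Z(\alpha)}.
\]
By \eqref{eq:collar} and \eqref{eq:hyp}, $(M,Z)$ is a conformal model of $X$ if $K_1$ was chosen large enough. Proposition~\ref{prop:lip}, with $\mu=\mu'=X$, then bounds $d_T(Z,\pi(X))$.

Asymptotic dimension is a quasi-isometry invariant, so the last assertion follows from the bound of \cite{BHS} for $d_T$.\qed

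\section{Sharpness of Theorems~\ref{A} and~\ref{B}}\label{sec:sharp}

\subsection{Counting currents}
Fix a filling current $o$ once and for all, and let $B(R)$ be the ball of radius $R$ about $o$ in $\PCf(S)$. If $M$ is $K$-short for $\mu\in B(R)$, then \eqref{eq:toll} gives
\[
i(\mu,\hb_\alpha)\,i(\alpha,o)\lesssim K\,i(\mu,o)\leq Ke^R\,i(\mu,\alpha)\,\frac{i(o,o)}{i(o,\alpha)}.
\]
Since $i(o,\cdot)$ has a positive lower bound on closed curves,
\begin{equation}\label{eq:depth}
i(\mu,\hb_\alpha)\lesssim Ke^R\,i(\mu,\alpha).
\end{equation}

\begin{prop}\label{prop:count}
There is $r_1=r_1(S)$ with the following property. Let $R\geq r\geq r_1$, and let $M$ be a marking. Then the set $E$ of points of $B(R)$ for which $M$ is $e^{r/4}$-short is a union of at most $\exp(100gR/r)$ sets of diameter at most $9r$.
\end{prop}

\begin{proof}
Fix $\mu_0\in E$. Scale each $\mu\in E$ so that $F_\mu(c)=\log(i(\mu,c)/i(\mu_0,c))$ takes its values in $[0,2R]$. For $r_1$ large, Theorem~\ref{D} gives
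\begin{equation}\label{eq:sup}
\dsym(\mu,\mu')\leq2\sup_{c\in\Cand(M)}|F_\mu(c)-F_{\mu'}(c)|+r\qquad(\mu,\mu'\in E).
\end{equation}
Consider a sequence of spirals $\tau_n$ around $\alpha$. By \eqref{eq:sp2},
\begin{equation}\label{eq:slow}
|F_\mu(\tau_n)-F_\mu(\tau_k)|\leq|\log(n/k)|+O(1).
\end{equation}
By \eqref{eq:sp3} and \eqref{eq:depth}, $F_\mu(\tau_n)=F_\mu(\alpha)+O(1)$ for $n>e^{2R}$.

Record the integer $\lfloor F_\mu(c)/r\rfloor$ for each $c\in M$, and for each spiral $c=\tau_{\lceil e^{jr}\rceil}$ with $j$ an integer in $[0,2R/r]$. If $\mu$ and $\mu'$ have the same record and $r_1$ is large, these estimates give $|F_\mu-F_{\mu'}|\leq4r$ on all candidates. Then $\dsym(\mu,\mu')\leq9r$ by \eqref{eq:sup}.

It remains to count records. Each entry has at most $1+2R/r\leq e^{2R/r}$ possible values. By \eqref{eq:slow}, consecutive entries in a sequence of spirals differ by at most $2$. Each of the $12g-12$ sequences thus has at most $e^{2R/r}5^{2R/r}\leq e^{6R/r}$ records. Including the $6g-6$ curves of $M$, the total is at most $\exp(100gR/r)$.
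\end{proof}

\begin{cor}\label{cor:growth}
There is $C_1=C_1(S)$ such that, for $R\geq1$, the ball $B(R)$ is a union of at most $e^{C_1R}$ sets of diameter at most $C_1$.
\end{cor}

\begin{proof}
Let $\mu\in B(R)$. By \eqref{eq:model} and \eqref{eq:depth}, the curves of $M(\mu)$ have extremal length $\lesssim e^R$ on $\pi(\mu)$. By Theorem~\ref{E} and \eqref{eq:ext}, they have extremal length $\lesssim e^{2R}$ on the fixed surface $\pi(o)$, and so hyperbolic length $\lesssim e^R$ there. The number of simple closed geodesics of length at most $L$ on a fixed surface grows polynomially in $L$. Hence only $e^{O(R)}$ markings $M(\mu)$ occur. Apply Proposition~\ref{prop:count} to each of them, with $r$ a large constant and $R$ replaced by $\max\{R,r\}$.
\end{proof}

\subsection{Proof of the lower bound in Theorem~\ref{A}}
The idea is that $\pi$ detects only boundedly many directions of a flat. Exponentially many separated points must then share a marking, and Proposition~\ref{prop:count} limits their number.

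Since $D_S\geq1$, we may assume that $n\geq4000g$. Let $f\colon[0,\infty)^n\to\PCf(S)$ be a quasi-isometric embedding. After rescaling the domain, we have
\[
|x-y|/D-C\leq\dsym(f(x),f(y))\leq|x-y|+C,
\]
and we must bound $D$ from below. For $x\in\R^n$, put $\bar x=(|x_1|,\dots,|x_n|)$. Fix a nonprincipal ultrafilter $\omega$, and form the asymptotic cone of $(\Teich(S),d_T)$ with base point $\pi(o)$ and scales $j=1,2,\dots$. By Theorem~\ref{E},
\[
\varphi(x)=\bigl[(\pi(f(j\bar x)))_j\bigr]
\]
defines a Lipschitz map from $S^{n-1}$ to this cone. By Theorem~\ref{thm:cone}, its image is a compact metric space of dimension at most $\xi$. By the Menger--N\"obeling theorem \cite{HW}, the image embeds topologically in $\R^k$, where $k=2\xi+1<6g$.

Put $\eps=1/16$, and normalize the sphere to have measure $1$. By Markov's inequality, the $\eps$-neighborhood of an equatorial $S^{n-1-k}$ has measure at least $1-k/(n\sin^2\eps)\geq\frac12$. Theorem~\ref{thm:waist} therefore gives a fiber $Z$ of $\varphi$ whose $\eps$-neighborhood has measure at least $\frac12$.

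Let $z_1,\dots,z_N\in Z$ be such that the points $\bar z_l$ are at mutual Euclidean distance at least $\eps$. Put $R=2j$ and $r=\eps j/(10D)$. For large $j$, the currents $f(j\bar z_l)$ lie in $B(R)$ and are at mutual distance at least $10r-C>9r$. The $z_l$ lie in one fiber, so the projections of these currents are at mutual distance $o(j)$ along $\omega$. By Proposition~\ref{prop:transfer}, for $\omega$-almost every $j$ the marking $M(f(j\bar z_1))$ is $e^{r/4}$-short for all of them. Proposition~\ref{prop:count} now gives
\[
N\leq\exp(100gR/r)=\exp(32000\,gD).
\]

Take such a family with $N$ maximal. Then $Z$ is covered by the balls of radius $\eps$ about the at most $2^nN$ points obtained from the $\bar z_l$ by changing signs. The concentric balls of radius $2\eps=1/8$ cover the $\eps$-neighborhood of $Z$. Each of them meets the sphere in a set of measure at most $8^{1-n}$. Hence
\[
\tfrac12\leq2^n\,8^{1-n}\exp(32000\,gD),
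\]
which gives $D\geq n/(32000g)$.\qed

\subsection{Proof of necessity in Theorem~\ref{B}}
We use the method of counting subgraphs of a graph of large girth, as in \cite{Mat}. By a theorem of Erd\H os, for each $q$ there is $c_q>0$ such that, for all large $N$, some graph on $N$ vertices has at least $c_qN^{1+1/q}$ edges and no cycle of length at most $q$; see \cite[\S15.3]{MatB}.

Suppose $F$ is not bounded by a polynomial. For each $j\geq1$, choose an integer $q_j$ with $q_j/j-j>2j+2C_1$, where $C_1$ is as in Corollary~\ref{cor:growth}. There are arbitrarily large $t_j$ such that $N_j:=\lfloor F(t_j)\rfloor\geq t_j^{2q_j}$. Put $R_j=q_jt_j$. Choosing the $t_j$ inductively, we can arrange that $N_j\geq2N_{j-1}$, that $R_j\geq2R_{j-1}$, that $F(R_j/R_{j-1})\geq j$, and that
\begin{equation}\label{eq:toomany}
2^{\,c_{q_j}N_j^{1+1/q_j}}>\exp\bigl(C_1(jR_j+2j)N_j\bigr).
\end{equation}
We also take $t_j$ large enough that there is a graph $G_j$ as above, with parameters $q_j$ and $N_j$. Each spanning subgraph $H\subset G_j$ defines a metric $\min\{d_H,q_j\}$ on the vertex set.

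We claim that one of these metric spaces, $X_j$, has no map $f$ to $B(jR_j+2j)$ satisfying
\begin{equation}\label{eq:jj}
d(x,y)/j-j\leq\dsym(f(x),f(y))\leq j\,d(x,y)+j.
\end{equation}
Suppose instead that each $H$ has such a map $f_H$. Cover the ball as in Corollary~\ref{cor:growth}, and label each vertex by a member of the cover that contains its image. By \eqref{eq:toomany}, two distinct subgraphs $H,H'$ give the same labeling. We may assume that some edge $uv$ lies in $H$ but not in $H'$. Then $d_{H'}(u,v)\geq q_j$. So $\dsym(f_H(u),f_H(v))\leq2j$, while $\dsym(f_{H'}(u),f_{H'}(v))\geq q_j/j-j$. Since the labelings agree, these distances differ by at most $2C_1$. This contradicts the choice of $q_j$.

Let $X=\{x_0\}\sqcup\bigsqcup_jX_j$. Put the points of $X_j$ at distance $R_j$ from $x_0$, and at distance $R_j+R_l$ from the points of $X_l$ for $l\neq j$. A quasi-isometric embedding of $X$ would, for large $j$, satisfy \eqref{eq:jj} and send $X_j$ into $B(jR_j+2j)$. So there is none.

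Finally, we check that $X$ has covering type $F$. Let $R\geq r\geq1$. The ball $B(x_0,R)$ is the union of $B(x_0,r)$ and the $X_j$ with $r<R_j\leq R$. There are at most $F(R/r)$ such indices. Indeed, if there are at least two and $J$ is the largest, then $F(R/r)\geq F(R_J/R_{J-1})\geq J$. If $q_j\leq r$, one ball of radius $r$ covers $X_j$. If $q_j>r$, then $t_j\leq R/r$, so $N_j\leq F(R/r)$. Since the $N_j$ at least double, the spaces of this second kind have at most $2F(R/r)$ points in all. Thus $4F(R/r)$ balls suffice.\qed

\subsection{Proof of Corollary~\ref{C}}
A doubling space has polynomial covering type, so Theorem~\ref{B} applies to it. In $\Z\wr\Z$, the lamp configurations supported on $\{1,\dots,n\}$ form a copy of $\Z^n$, on which the word metric differs from the $\ell^1$ metric by at most $2n$. Hence $D_S(\R^n)\leq\sqrt n\,D_S(\Z\wr\Z)$ for every $n$. By Theorem~\ref{A}, $D_S(\Z\wr\Z)=\infty$.\qed

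\begin{thebibliography}{BIPP21}
\small
\bibitem[BL08]{BL} F. Baudier and G. Lancien, \emph{Embeddings of locally finite metric spaces into Banach spaces}, Proc. Amer. Math. Soc. 136 (2008).
\bibitem[BHS17]{BHS} J. Behrstock, M. Hagen and A. Sisto, \emph{Asymptotic dimension and small-cancellation for hierarchically hyperbolic spaces and groups}, Proc. Lond. Math. Soc. 114 (2017).
\bibitem[BM08]{BM} J. Behrstock and Y. Minsky, \emph{Dimension and rank for mapping class groups}, Ann. of Math. 167 (2008).
\bibitem[Bon88]{Bon} F. Bonahon, \emph{The geometry of Teichm\"uller space via geodesic currents}, Invent. Math. 92 (1988).
\bibitem[Bow16]{Bow} B. Bowditch, \emph{Large-scale rank and rigidity of the Teichm\"uller metric}, J. Topol. 9 (2016).
\bibitem[BIPP21]{BIPP} M. Burger, A. Iozzi, A. Parreau and M. B. Pozzetti, \emph{Currents, systoles, and compactifications of character varieties}, Proc. Lond. Math. Soc. 123 (2021).
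\bibitem[CR07]{CR} Y.-E. Choi and K. Rafi, \emph{Comparison between Teichm\"uller and Lipschitz metrics}, J. Lond. Math. Soc. 76 (2007).
\bibitem[Dur15]{Dur} M. G. Durham, \emph{The asymptotic geometry of the Teichm\"uller metric: dimension and rank}, arXiv:1501.00200.
\bibitem[EMR17]{EMR} A. Eskin, H. Masur and K. Rafi, \emph{Large-scale rank of Teichm\"uller space}, Duke Math. J. 166 (2017).
\bibitem[GM91]{GM} F. Gardiner and H. Masur, \emph{Extremal length geometry of Teichm\"uller space}, Complex Variables Theory Appl. 16 (1991).
\bibitem[Gro03]{Gro} M. Gromov, \emph{Isoperimetry of waists and concentration of maps}, Geom. Funct. Anal. 13 (2003).
\bibitem[HS23]{HS} S. Hensel and J. Sapir, \emph{A projection from filling currents to Teichm\"uller space}, Proc. Amer. Math. Soc. 151 (2023).
\bibitem[HW41]{HW} W. Hurewicz and H. Wallman, \emph{Dimension Theory}, Princeton University Press, 1941.
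\bibitem[Kas77]{Kas} B. S. Kashin, \emph{Diameters of some finite-dimensional sets and classes of smooth functions}, Izv. Akad. Nauk SSSR Ser. Mat. 41 (1977).
\bibitem[Ker80]{Ker} S. Kerckhoff, \emph{The asymptotic geometry of Teichm\"uller space}, Topology 19 (1980).
\bibitem[LRT12]{LRT} A. Lenzhen, K. Rafi and J. Tao, \emph{Bounded combinatorics and the Lipschitz metric on Teichm\"uller space}, Geom. Dedicata 159 (2012).
\bibitem[MGS26]{MGS} D. Mart\'inez-Granado and J. Sapir, \emph{Large-scale rank and geometry of the Lipschitz metric on geodesic currents}, arXiv:2610.03359.
\bibitem[Mat96]{Mat} J. Matou\v sek, \emph{On the distortion required for embedding finite metric spaces into normed spaces}, Israel J. Math. 93 (1996).
\bibitem[Mat02]{MatB} J. Matou\v sek, \emph{Lectures on Discrete Geometry}, Springer, 2002.
\bibitem[Mem11]{Mem} Y. Memarian, \emph{On Gromov's waist of the sphere theorem}, J. Topol. Anal. 3 (2011).
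\bibitem[Min96]{Min} Y. Minsky, \emph{Extremal length estimates and product regions in Teichm\"uller space}, Duke Math. J. 83 (1996).
\bibitem[Raf07]{Raf} K. Rafi, \emph{Thick-thin decomposition for quadratic differentials}, Math. Res. Lett. 14 (2007).
\bibitem[Sap22a]{SapE} J. Sapir, \emph{An extension of the Thurston metric to projective filling currents}, arXiv:2210.08130.
\bibitem[Sap22b]{SapL} J. Sapir, \emph{A length comparison theorem for geodesic currents}, arXiv:2210.00925.
\bibitem[Thu86]{Thu} W. Thurston, \emph{Minimal stretch maps between hyperbolic surfaces}, arXiv:math/9801039.
\end{thebibliography}

\end{document}
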